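# Positive proportions of both signs among the Fourier coefficients of a Siegel cusp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every non-zero Fourier coefficient $a(T)$ of a real Siegel cusp form of level one, genus $g\ge2$ and even weight $k\ge g+2$ is accompanied by a coefficient $a(T[M])$ of the opposite sign, with $\det M$ bounded independently of $T$. In even genus and large weight we deduce that, for all forms outside finitely many hyperplanes, each sign is taken on a positive proportion of all classes of primitive matrices. In odd genus we lose a small power of a logarithm. In genus two the conclusion holds for every non-zero form of weight $30\le k\le150$, and for all larger weights under Maeda's conjecture. We also obtain sign changes among the radial coefficients $a(nT)$.

*Keywords:* Siegel cusp form, Fourier coefficients, sign change, positive proportion

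## 1. Introduction

How often is a Fourier coefficient of a cusp form positive, and how often is it negative? For elliptic cusp forms of level one each sign occurs with positive frequency. See Matomäki and Radziwiłł [22] for Hecke eigenforms, and Das and Sarkar [10] for arbitrary forms.

Much less is known for Siegel cusp forms of genus $g\ge2$. Choie, Gun and Kohnen [8] bounded the first sign change, and Gun and Sengupta [13] treated higher level in genus two. In [8] the authors ask how the signs are distributed on primitive matrices $T$, and on the multiples $nT$ of a fixed matrix. Sign changes on primitive matrices were obtained in [28]. Among fundamental discriminants of size $X$, Jääsaari, Lester and Saha [16] found $\gg X^{1-\epsilon}$ sign changes in genus two. Das and Sarkar [10] extended this to every genus, with $X(\log X)^{-1/2}$ in odd genus.

These arguments pass to a single Fourier–Jacobi coefficient, which sees only $O(X)$ classes of matrices of determinant at most $X$. The total number of such classes has order $X^{(g+1)/2}$.

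In this paper we obtain lower bounds of this full order. Our matrices are primitive, but unlike those in [10,16] they need not have fundamental discriminant. As far as we know, no Hecke eigenform other than a lift was previously known even to have a positive proportion of non-zero coefficients, in the sense of upper density.

The main step is a linear relation with non-negative coefficients between the values of $a$ on a lattice and on its sublattices of bounded index. It holds for all cusp forms of the given weight at once, and an inversion of the finite Radon transform lets us keep the sublattices primitive. The relation reduces the problem of signs to that of non-vanishing. Hecke operators then carry non-vanishing from a few special forms, whose coefficients we control by congruences, to a general form.

The use of Hecke recurrences to produce sign changes is familiar in genus two, see [24] and the introduction of [16]. Congruences modulo 3 with class numbers were applied to non-vanishing by James [17] and Kohnen [20]. The auxiliary form used in odd genus is that of Jiang and Zhang [18].

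## 2. Statement of main results

Throughout, $g\ge2$ and $k$ is even with $k\ge g+2$. Let $S_k(\Gamma_g)$ be the space of cusp forms of weight $k$ on $\Gamma_g=Sp_g(\mathbf Z)\subset GL_{2g}(\mathbf Z)$. We write
$$F(Z)=\sum_{T>0}a_F(T)\,e^{2\pi i\,\mathrm{tr}(TZ)},$$
where $T$ runs over positive definite half-integral matrices, and we often omit the subscript $F$. We call $F$ *real* if all $a(T)$ are real.

Put $T[M]=M^tTM$. Since $k$ is even, $a(T)$ depends only on the $GL_g(\mathbf Z)$-class of $T$. The *content* of $T$ is the greatest common divisor of the integers $T[x]$, $x\in\mathbf Z^g$, and $T$ is *primitive* if its content is 1.

**Theorem 1.** *There is a constant $C=C(g,k)$ with the following property. Let $F\in S_k(\Gamma_g)$ be real and let $a(T)\ne0$. Then there is an integral matrix $M$ with $0<\det M\le C$ such that $T[M]$ has the same content as $T$ and*
$$a(T[M])/a(T)\le-1/C .$$

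Let $N^+(X)$ and $N^-(X)$ be the numbers of classes of primitive $T$ with $\det T\le X$ and with $a(T)>0$ and $a(T)<0$, respectively. Put $N=N^++N^-$. By reduction theory $N(X)\ll X^{(g+1)/2}$.

**Corollary.** *Let $F\ne0$ be real.*

*i) We have $N^\pm(C^2X)\gg N(X)$.*

*ii) For every $\epsilon>0$ there is $c>0$ such that $N^\pm(X)\ge cN(X)$ for all $X$ outside a set of upper logarithmic density at most $\epsilon$.*

*iii) For all large $X$, with summation over all classes,*
$$\sum_{\det T\le X,\ \pm a(T)>0}a(T)^2\ \gg\sum_{\det T\le X}a(T)^2 .$$

By an *eigenform* we mean a Hecke eigenform in $S_k(\Gamma_g)$. Up to scalars there are only finitely many, by the multiplicity one theorem recalled in Section 3. So the hypotheses on $F$ in the next theorem exclude only finitely many hyperplanes.

**Theorem 2.** *Let $F\in S_k(\Gamma_g)$ be real.*

*i) Let $g$ be even, with $2k-g\ge12$ and $2k-g\ne14$. Suppose that $F$ is orthogonal to none of the eigenforms which are Ikeda lifts. Then for all large $X$*
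$$N^+(X)\asymp N^-(X)\asymp X^{(g+1)/2}.$$

*ii) Let $g$ be odd and $k\ge k_0(g)$. Suppose that $F$ is orthogonal to no eigenform. Then for all large $X$*
$$N^\pm(X)\gg X^{(g+1)/2}(\log X)^{-\delta},\qquad\text{where }\ \delta=O_g(k^{-1/2}).$$

For $g=2$ the Ikeda lifts are the Saito–Kurokawa lifts, which span the Maass space. We call the other eigenforms *non-lifts*. The next result shows that the positive proportion does not depend on the presence of lifts.

**Theorem 3.** *Let $g=2$ and $k\ge30$.*

*i) If $F$ is real and orthogonal to no non-lift, then $N^\pm(X)\asymp X^{3/2}$ for all large $X$.*

*ii) There is a real non-lift with $\limsup N^\pm(X)/X^{3/2}>0$ for both signs.*

*iii) Suppose that, up to scalars, the lifts form one Galois orbit and the non-lifts form one Galois orbit. Then $N^\pm(X)\asymp X^{3/2}$ for every non-zero real $F\in S_k(\Gamma_2)$. In particular this holds unconditionally for $30\le k\le150$.*

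The hypothesis in iii) follows from Maeda's conjecture in weight $2k-2$ together with its analogue in genus two. In the stated range these were verified in [12] and [25].

Finally we turn to the radial coefficients. Call an eigenform *tempered* if all its standard Satake parameters have absolute value 1.

**Theorem 4.** *Let $F\in S_k(\Gamma_g)$ be real. Suppose either that $g$ is odd and $k>(g+1)^2/4$, or that $g\equiv1,2\pmod 4$ and $F$ is a linear combination of tempered eigenforms. Then there is $C'=C'(g,k)$ such that, whenever $a(T)\neq0$, we have $a(nT)a(T)<0$ for some $n\le C'$. Hence for every $T$ the sequence $(a(nT))_{n\ge1}$ either vanishes identically or changes sign infinitely often.*

*Remarks.* i) We do not prove that the two signs are equidistributed, and we cannot in general remove the exceptional hyperplanes from Theorem 2. By the Corollary, what is missing for the latter is purely a non-vanishing statement, namely $N(X)\gg X^{(g+1)/2}$.

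ii) Our constants are not explicit. Implied constants may depend on $g$, $k$ and $F$.

iii) In genus two the non-lifts are tempered, so Theorem 4 covers the whole orthogonal complement of the Maass space.

## 3. Proofs

### 3.1. Choice of primes

Let $E$ be an eigenform, with standard Satake parameters $1,\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}$ at the prime $p$. We need the following consequences of Arthur's classification [2] and of the construction and purity of automorphic Galois representations. They can be found in [6, Chapter 8].

**(A)** There are self-dual cuspidal representations $\pi_j$ of $PGL_{n_j}$ of level one, and integers $d_j\ge1$, with $\sum n_jd_j=2g+1$ and the following properties. Let $t$ run over $\frac{d_j-1}2,\frac{d_j-3}2,\dots,\frac{1-d_j}2$. Then, as multisets,
$$\{1,\alpha_i^{\pm1}\}=\bigcup_j\{\gamma p^t\},\qquad \{0,\pm(k-1),\dots,\pm(k-g)\}=\bigcup_j\{w+t\},$$
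where $\gamma$ runs over the Satake parameters of $\pi_j$ at $p$, and $w\in\frac12\mathbf Z$ runs over the weights of $\pi_j$. All $\gamma$ have absolute value 1.

**(B)** Fix a prime $\ell$ and an isomorphism $\overline{\mathbf Q}_\ell\cong\mathbf C$. Choose conventions so that the cyclotomic character $\chi$ has $\chi(\mathrm{Frob}_p)=p$ and Hodge–Tate weight 1. For each $j$ there are $e_j\in\frac12\mathbf Z$ and a semisimple $\ell$-adic Galois representation $\rho_j$, unramified outside $\ell$ and Hodge–Tate at $\ell$. Its Frobenius eigenvalues are the $p^{e_j}\gamma$ and its Hodge–Tate weights are the $w+e_j$.

**(C)** Two eigenforms with the same standard Satake parameters at all primes are proportional.

For fixed $j$ and $w$, the numbers $w+t$ form a string of consecutive integers. Since $k-g\ge2$, a string is either $\{0\}$ or consists of non-zero integers of one sign. Let $w_i>0$ be the centre of the string containing $k-i$. The weights of the $\pi_j$, each repeated $d_j$ times, are then $0,\pm w_1,\dots,\pm w_g$.

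**Lemma 1.** *i) There are infinitely many $p$ at which no $\alpha_i$ is real.*

*ii) Suppose that $g$ is odd and $k>(g+1)^2/4$, or that $g\equiv1,2\pmod4$ and $E$ is tempered. Then there are infinitely many $p$ at which none of the products $\alpha_1^{\epsilon_1}\cdots\alpha_g^{\epsilon_g}$, $\epsilon_i=\pm1$, is real.*

*iii) For two non-proportional eigenforms, the sums $\sum_i(\alpha_i+\alpha_i^{-1})$ differ at infinitely many $p$.*

**Proof.** Let $\mathcal G$ be the Zariski closure of the image of $(\bigoplus_j\rho_j)\oplus\chi$. For $x=((x_j)_j,c)\in\mathcal G$ put
$$y(x)=\bigoplus_j\,(c^{-2e_j}x_j^2)^{\oplus d_j}.$$
At $\mathrm{Frob}_p$ this matrix has eigenvalues $1,z_1^{\pm1},\dots,z_g^{\pm1}$, where $z_i=(\alpha_i/|\alpha_i|)^2$. The expressions
$$f_1=\prod_i(2-z_i-z_i^{-1}),\qquad f_2=\prod_{\epsilon\in\{\pm1\}^g}\Bigl(1-\prod_iz_i^{\epsilon_i}\Bigr)$$
are invariant under permutation and inversion of the $z_i$. They are therefore polynomials in the coefficients of the characteristic polynomial of $y(x)$, and so define regular class functions on $\mathcal G$.

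Suppose that one of them vanishes at almost all Frobenius elements. By Chebotarev's theorem it vanishes on $\mathcal G$. Over $\mathbf C_\ell$ the Hodge–Tate cocharacter $\mu$ takes its values in $\mathcal G$ (see [26]), and $y(\mu(z))$ has eigenvalues $1,z^{\pm2w_i}$. Since $w_i\neq0$, the function $f_1$ does not vanish identically. This proves i).

For ii) it suffices in the same way to show that $\sum\epsilon_iw_i\ne0$ for all choices of signs. If $E$ is tempered, then all $d_j=1$ and $w_i=k-i$. The sum is then congruent to $g(g+1)/2$ modulo 2, so it is odd when $g\equiv1,2\pmod4$.

Now let $g=2m+1$. We may assume that $\sum\epsilon_i\ge1$. Let $\epsilon_i'$ be the average of the signs over the string containing $k-i$. Then $|\epsilon'_i|\le1$ and $\sum\epsilon_i'=\sum\epsilon_i$, so
$$\sum_i\epsilon_iw_i=\sum_i\epsilon_i'(k-i)\ge k-m-1-\sum_{i=1}^{2m+1}|m+1-i|=k-(m+1)^2>0 .$$

For iii), note that $1+\sum(\alpha_i+\alpha_i^{-1})$ is the trace of $\mathrm{Frob}_p$ in $\bigoplus_{j,t}\rho_j\otimes\chi^{t-e_j}$, where the exponents $t-e_j$ are integers. If these traces agree for almost all $p$, the two semisimple representations are isomorphic. Using two values of $\ell$ we see that all Satake parameters agree, and (C) applies. This proves the Lemma.

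### 3.2. Two recurrences

For $r\ge0$ put
$$A_r(T)=\sum_{\lambda\in\mathbf Z^{g-1}/p^r\mathbf Z^{g-1}}a_E\Bigl(T\Bigl[\begin{pmatrix}p^r&\lambda\\0&1_{g-1}\end{pmatrix}\Bigr]\Bigr),\qquad B_r(T)=a_E(p^{2r}T).$$
We say that a polynomial $\sum q_rY^r$ *annihilates* a sequence $(s_r)_{r\ge0}$ if $\sum q_rs_{r+h}=0$ for all $h\ge0$. Every multiple of the polynomial then does so too.

**Lemma 2.** *There are monic polynomials $Q_1$ and $Q_2$, depending only on $E$ and $p$, which annihilate $(A_r(T))$ and $(B_r(T))$ respectively, for every half-integral $T>0$. The roots of $Q_1$ are among the numbers $p^{k-1}\alpha_i^{\pm1}$. Those of $Q_2$ are among the numbers $p^{gk-g(g+1)/2}\prod\alpha_i^{\epsilon_i}$.*

**Proof.** The form $E$ generates an irreducible unramified representation $V$ of $Sp_g(\mathbf Q_p)$. Let $I$ be the standard Iwahori subgroup. For $j=1$ or $j=g$ put
$$M=\mathrm{diag}(p1_j,1_{g-j}),\qquad m=\mathrm{diag}(M^{-1},M).$$
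Let $U$ be the unipotent radical of the stabilizer of the span of the first $j$ basis vectors. The double coset $ImI$ defines an operator $u$ on the finite-dimensional space $V^I$, and
$$E|u^r=\sum_{n\in m^{-r}U(\mathbf Z)m^r\backslash U(\mathbf Z)}E|_k\,m^rn .$$
For $r=1$ the number of terms is $p^{2g}$ if $j=1$, and $p^{g(g+1)}$ if $j=g$.

The space $V^I$ injects into the Jacquet module, where $u$ acts through $m$ (see [5, §2]). Hence every eigenvalue of $u$ is the square root of the number of terms, multiplied by the value at $m$ of a Weyl conjugate of the inducing character. So the eigenvalues are among the $p^g\alpha_i^{\pm1}$ if $j=1$, and among the $p^{g(g+1)/2}\prod\alpha_i^{\epsilon_i}$ if $j=g$.

We have $(E|_km^r)(Z)=(\det M)^{-rk}E(Z[M^{-r}])$. If $j=1$, the representatives $n$ are products of the unimodular substitutions $\begin{pmatrix}1&\lambda\\0&1_{g-1}\end{pmatrix}$, $\lambda$ modulo $p^r$, with $p^{r(g+1)}$ integral translations. If $j=g$, they are $p^{rg(g+1)}$ integral translations. Such translations act trivially on a Fourier coefficient of half-integral index. So the $T$-th coefficient of $E|u^r$ is
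$$p^{r(g+1-k)}A_r(T)\quad(j=1),\qquad p^{r(g(g+1)-gk)}B_r(T)\quad(j=g).$$
The Cayley–Hamilton theorem for $u$ now gives the Lemma.

We shall also use the classical theorem of Poincaré and Pólya: if a real polynomial is positive on $[0,\infty)$, then its product with a high power of $1+Y$ has positive coefficients. Applied to $Q\overline Q$, this shows that a monic complex polynomial $Q$ without real roots has a multiple
$$q_0+q_1Y+\dots+q_RY^R\qquad\text{with all }q_r>0.\tag{1}$$

### 3.3. Proof of Theorem 1

We regard a class of matrices $T$ as a lattice $L$ of rank $g$ with a positive definite $\mathbf Z$-valued quadratic form, and write $a(L)$ for $a(T)$. The matrices $T[M]$ correspond to sublattices of index $|\det M|$.

Let $H$ be a hyperplane of $L/pL$ and let $r\ge1$. Denote by $\mathcal L_r(L,H)$ the set of sublattices $L'$ such that $L/L'$ is cyclic of order $p^r$ and the image of $L'$ in $L/pL$ is $H$. This set has $p^{(g-1)(r-1)}$ elements.

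**Lemma 3.** *Let $E$ be an eigenform and let $p$ be as in Lemma 1 i). There are positive numbers $b_1,\dots,b_R$, depending only on $E$ and $p$, such that for every $L$ and every $H$*
$$a_E(L)+\sum_{r=1}^Rb_r\sum_{L'\in\mathcal L_r(L,H)}a_E(L')=0.\tag{2}$$

**Proof.** The polynomial $Q_1$ has no real root, so it has a multiple of the form (1). Put $b_r=p^{g-1}q_r/q_0$. Fix $L$, and denote the left-hand side of (2) by $\Phi(H)$.

Let $e\in L/pL$ be non-zero, and choose a basis of $L$ whose first vector reduces to $e$. For $r\ge1$ the lattices occurring in $A_r$ are precisely the members of the sets $\mathcal L_r(L,H)$ with $e\notin H$. Exactly $p^{g-1}$ hyperplanes do not contain $e$. So the relation $\sum q_rA_r=0$ says that
$$\sum_{H\not\ni e}\Phi(H)=0\qquad\text{for every }e\ne0.\tag{3}$$
Summing (3) over all non-zero $e$ gives $\sum_H\Phi(H)=0$. Summing it over the non-zero $e$ in a given hyperplane $H_0$ gives
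$$(p^{g-1}-p^{g-2})\sum_{H\ne H_0}\Phi(H)=0.$$
Therefore $\Phi(H_0)=0$, which proves the Lemma.

Let $E_1,\dots,E_d$ be an orthogonal basis of eigenforms. Choose distinct primes $p_1,\dots,p_d$ such that $p_i$ satisfies Lemma 1 i) for $E_i$.

Given $L$, write its quadratic form as $c\cdot q$, with $c$ the content and $q$ primitive. For each $i$ choose a hyperplane $H_i\subset L/p_iL$ containing a vector at which $q$ is non-zero modulo $p_i$. Let $\mathcal M_i$ be the set of lattices occurring in (2) for $E_i$, $p_i$ and $H_i$, including $L$ itself. Let $\omega_i(L')>0$ be the coefficient of $L'$ in (2), so that $\omega_i(L)=1$. We claim that for every $F\in S_k(\Gamma_g)$
$$\sum_{L_1\in\mathcal M_1,\dots,L_d\in\mathcal M_d}\omega_1(L_1)\cdots\omega_d(L_d)\;a_F(L_1\cap\dots\cap L_d)=0.\tag{4}$$

It is enough to check this for $F=E_i$. Fix the $L_j$ with $j\ne i$, and let $L''$ be their intersection. Its index in $L$ is prime to $p_i$. Hence $L''/p_iL''=L/p_iL$, and intersection with $L''$ maps $\mathcal L_r(L,H_i)$ bijectively onto $\mathcal L_r(L'',H_i)$. The sum over $L_i$ therefore vanishes, by (2) applied to $L''$.

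Every lattice in (4) has content $c$. Indeed its image in $L/p_iL$ contains $H_i$, and it agrees with $L$ at all other primes. The indices of these lattices and the sum of the coefficients in (4) are bounded by a constant $C$ depending only on $g$ and $k$.

The lattice $L$ itself occurs once in (4), with coefficient 1. If $F$ is real and $a_F(L)\ne0$, we divide (4) by $a_F(L)$ and find another lattice $L'$ in the sum with $a_F(L')/a_F(L)\le-1/C$. This proves Theorem 1.

### 3.4. Proofs of the Corollary and of Theorem 4

A lattice has only boundedly many overlattices of index at most $C$. So the map $T\mapsto T[M]$ given by Theorem 1 is boundedly many-to-one on classes. It preserves primitivity, and one of $a(T)$, $a(T[M])$ has any prescribed sign. This gives part i) of the Corollary.

For ii) we may assume that $N$ is not identically zero. The function $h(t)=\log\max(1,N(e^t))$ is non-decreasing and is $O(t)$ as $t\to\infty$. With $b=2\log C$ we get
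$$\int_0^Y\bigl(h(t)-h(t-b)\bigr)\,dt\le b\,h(Y)\ll Y .$$
So outside a set of $t$ of upper density at most $\epsilon$, the integrand is $O(1/\epsilon)$. For the corresponding large $X=e^t$ we have $N(X)\ll_\epsilon N(X/C^2)$, and i) applies.

For iii) let $\mathcal S(X)$ be the sum on the right, and let $\mathcal S^\pm(X)$ be the sum on the left. The Rankin–Selberg series of $F$ has non-negative coefficients, and its only singularity in $\mathrm{Re}\,s\ge k$ is a simple pole at $s=k$ (see [4]). Hence $\mathcal S(X)\asymp X^k$. Theorem 1 gives $\mathcal S^\pm(C^2X)\gg \mathcal S(X)$, and iii) follows.

To prove Theorem 4, consider all eigenforms satisfying the hypothesis of Lemma 1 ii), and choose for them distinct primes $p_i$ as in that Lemma. Each corresponding polynomial $Q_2$ has a multiple $\sum_rq_{i,r}Y^r$ of the form (1). By Lemma 2,
$$\sum_{r_1,r_2,\dots}\Bigl(\prod_iq_{i,r_i}\Bigr)\,a_F\Bigl(\prod_ip_i^{2r_i}\cdot T\Bigr)=0$$
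for each of these eigenforms, and hence for the given $F$. The sum is finite, its coefficients are positive, and it contains the term $a_F(T)$. This proves the first assertion. The second follows by iteration.

### 3.5. From eigenforms to arbitrary forms

Let $\Theta_p$ be the Hecke operator of the double coset
$$\Gamma_g\,\mathrm{diag}(p,1,\dots,1,p^{-1},1,\dots,1)\,\Gamma_g .$$
Its eigenvalue $\theta_j(p)$ on $E_j$ is $p^g\sum_i(\alpha_i+\alpha_i^{-1})$ plus a constant depending only on $p$ and $g$. By Lemma 1 iii) we can choose distinct primes $p_{ij}>3$, one for each ordered pair $i\ne j$, with $\theta_i(p_{ij})\ne\theta_j(p_{ij})$. Let $\Sigma$ be the set of these primes.

Call $T$ *admissible* if it is primitive and if, for every $p\in\Sigma$,

- $p^2\nmid\det(2T)$, and
- the quadratic form $T$ modulo $p$ does not vanish identically on any hyperplane.

The second condition holds if $T$ has rank at least 3 modulo $p$, or if $g=2$ and $T$ is anisotropic modulo $p$.

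For a set $\mathcal E$ of eigenforms, let $R_{\mathcal E}(X)$ be the number of classes of admissible $T$ with $\det T\le X$ such that $a_E(T)\ne0$ for at least one $E\in\mathcal E$.

**Proposition.** *There is $C_1=C_1(g,k)$ such that $N^\pm(C_1X)\gg R_{\mathcal E}(X)$ for every real $F$ which is orthogonal to no member of $\mathcal E$.*

**Proof.** Let $E_i\in\mathcal E$. Then
$$F\Big|\prod_{j\ne i}\bigl(\Theta_{p_{ij}}-\theta_j(p_{ij})\bigr)\tag{5}$$
is a non-zero multiple of $E_i$.

The cosets of $\Theta_p$ have representatives $\sigma=\begin{pmatrix}A&B\\0&(A^t)^{-1}\end{pmatrix}$, where $p\sigma$ is integral and has rank one modulo $p$. It follows that $A$ or $A^{-1}$ is integral with determinant dividing $p$. So the coefficient of $F|\Theta_p$ at $L$ is a linear combination of the coefficients of $F$ at $L$ and at its sublattices and overlattices of index $p$. Here the coefficient at a lattice whose form is not $\mathbf Z$-valued is zero.

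If $L$ is admissible and $p\in\Sigma$, the overlattices are not $\mathbf Z$-valued and the sublattices are primitive. The primes in (5) are distinct, and each factor changes the lattice only at its own prime. So $a_{E_i}(L)$ is a linear combination of coefficients $a_F(L')$, where $L'\subset L$ has content 1 and index dividing $\prod_{p\in\Sigma}p$.

If $a_{E_i}(L)\ne0$, one of these coefficients is non-zero. Counting overlattices as before, we get $N(C_2X)\gg R_{\mathcal E}(X)$ with $C_2=\prod_{p\in\Sigma}p^2$. Part i) of the Corollary completes the proof.

It remains to bound $R_{\mathcal E}(X)$ from below.

### 3.6. Proof of Theorem 2 for $g\ge3$

Put $D_T=(-1)^{g/2}\det(2T)$ for even $g$, and $D_T=\frac12\det(2T)$ for odd $g$. We use the mass formula in the explicit form of [14]. With a constant $\kappa_g>0$, the sum of $1/|\mathrm{Aut}\,T|$ over the classes with $D_T=D$ equals

- $\kappa_g|L(1-g/2,\chi_D)|$, if $g$ is even and $D\neq1$ is a fundamental discriminant of sign $(-1)^{g/2}$;
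- $\kappa_g(D^{(g-1)/2}\pm1)$, if $g$ is odd and $D$ is squarefree.

For $g\ge3$ and such $D\ne1$ we obtain, using the functional equation in the first case,
$$\#\{\text{classes with }D_T=D\}\gg|D|^{(g-1)/2}.\tag{6}$$

**Even genus $g\ge4$.** Put $\nu=k-g/2$, so that $\nu\equiv g/2\pmod2$ and $S_{2\nu}(SL_2(\mathbf Z))\ne0$. By Kohnen [20] for even $\nu$, and by Choi and Choie [7] for odd $\nu$, there are $\gg X$ fundamental discriminants $D$ with $0<(-1)^\nu D\le X$ such that $L(f\otimes\chi_D,\nu)\ne0$ for some Hecke eigenform $f$ of weight $2\nu$.

By the Kohnen–Zagier formula [21], the form of weight $\nu+\frac12$ attached to $f$ then has non-zero $|D|$-th coefficient. This number is the coefficient of the Ikeda lift of $f$ at every $T$ with $D_T=D$, see [15].

Such a $T$ is admissible. It is primitive, no square of an odd prime divides $D$, and so $T$ has rank at least $g-1\ge3$ modulo every odd prime. Let $\mathcal E$ be the set of Ikeda lifts. Then (6) gives $R_{\mathcal E}(X)\gg X^{(g+1)/2}$, and the Proposition applies.

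**Odd genus.** We use the construction of [18, §3]. Let $\mathbf E$ be a non-zero integral multiple of the Siegel Eisenstein series of weight $s=g+3$ which has integral Fourier coefficients. If $D_T$ is odd and squarefree, the formula for the Siegel series [19] gives
$$a_{\mathbf E}(T)=\kappa\prod_{\ell\mid D_T}\bigl(1\pm\ell^{(g+5)/2}\bigr),$$
where $\ell$ denotes a prime and $\kappa\ne0$ is a rational number depending only on $g$.

Choose a prime $p$ with $\sqrt k/2<p\le\sqrt k$. If $k\ge k_0(g)$, then $p>g+6$ and $\kappa$ is a unit at $p$. Choosing $1\le r\le(p-1)/2$ with $2r\equiv k-s\pmod{p-1}$, we can write
$$k=s+r(p+1)+t(p-1)\qquad\text{with }t\ge0 .$$
By the theorems of Böcherer and Nagaoka [3], in the form of [18, Lemma 3.1], there is a $p$-integral form $G\in S_k(\Gamma_g)$ with
$$a_G(T)\equiv(\det T)^r\,a_{\mathbf E}(T)\pmod p .$$

Let $\mathcal D$ be the set of squarefree $D>1$ all of whose prime factors $\ell$ satisfy $\ell\notin\Sigma\cup\{2,p\}$ and $\ell^{g+5}\not\equiv1\pmod p$. If $D_T\in\mathcal D$, then $T$ is admissible and $a_G(T)\not\equiv0\pmod p$. Hence some eigenform has a non-zero coefficient at $T$.

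The excluded primes fill, up to a finite set, certain residue classes modulo $p$, of total density
$$\delta=\frac{\gcd(g+5,p-1)}{p-1}=O_g(k^{-1/2}).$$
By the Landau–Wirsing theorem (see [27]), the number of $D\le X$ in $\mathcal D$ is asymptotic to a positive multiple of $X(\log X)^{-\delta}$. With $\mathcal E$ the set of all eigenforms, (6) gives $R_{\mathcal E}(X)\gg X^{(g+1)/2}(\log X)^{-\delta}$. The Proposition proves ii).

### 3.7. Genus two

We use the notation and results of [11, §§2, 3, 6, 9]. The Jacobi cusp forms
$$\phi_{10,1}=\sum_{n,r}c(4n-r^2)q^n\zeta^r=(\zeta-2+\zeta^{-1})q+\cdots$$
and $\phi_{12,1}$ have integral coefficients. Their quotient is
$$\frac{\phi_{12,1}}{\phi_{10,1}}=1+\frac{12}{\zeta-2+\zeta^{-1}}+12\sum_{n\ge1}\sum_{d\mid n}d\,(\zeta^d-2+\zeta^{-d})\,q^n,$$
so they are congruent modulo 3. The same is then true of their Maass lifts $\chi_{10}$ and $\chi_{12}$. The normalized Eisenstein series of weights 4 and 6, in genus one and in genus two, are congruent to 1 modulo 3.

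The following congruence is of the kind used in [7,20]. We include a proof.

**Lemma 4.** *If $-D<-4$ is a fundamental discriminant and $D\equiv1\pmod3$, then $c(D)\equiv-h(-D)\pmod3$.*

**Proof.** Let $\partial$ be the heat operator, which multiplies $q^n\zeta^r$ by $4n-r^2$, and put $E_4'=q\,dE_4/dq$. The Rankin–Cohen bracket
$$4E_4\,\partial E_{8,1}-30E_4'\,E_{8,1}$$
is a Jacobi cusp form of weight 14 and index 1, hence a multiple of $E_4\phi_{10,1}$. The coefficient of $q\zeta$ shows that the factor is $4\cdot3\cdot56=672$. Since $E_{8,1}=E_4E_{4,1}$, we obtain
$$\partial E_{8,1}-\tfrac{15}2E_4'\,E_{4,1}=168\,\phi_{10,1}.$$

All coefficients of the second term are divisible by $1800$. The coefficient of $E_{8,1}$ of discriminant $-D$ is $L(-6,\chi_{-D})/\zeta(-13)=-12L(-6,\chi_{-D})$. Reducing modulo 9 and dividing by 3, we get
$$c(D)\equiv L(-6,\chi_{-D})\pmod3 .$$
By the Kummer congruences the right-hand side is congruent to $(1-\chi_{-D}(3))L(0,\chi_{-D})=2h(-D)$. This proves the Lemma.

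Consider the fundamental discriminants $-D<-4$ in a fixed residue class modulo $12\prod_{p\in\Sigma}p$. We choose the class so that $-D\equiv1\pmod4$ and $-D$ is a quadratic non-residue modulo 3 and modulo every $p\in\Sigma$. These discriminants have positive density.

By the theorem of Davenport and Heilbronn, as extended to progressions in [23], the average order of the 3-torsion of their class groups is 2. Hence $3\nmid h(-D)$ for at least half of them, in the sense of lower density. Further, the upper density of the discriminants with $L(1,\chi_{-D})<\eta$ tends to zero with $\eta$, see [9]. So $\gg X$ of our discriminants with $D\le X$ satisfy both $3\nmid h(-D)$ and $h(-D)\gg\sqrt D$.

Let $\mathcal T$ be the set of classes of matrices $T$ having one of these discriminants $-D$. Then:

- $\mathcal T$ contains $\gg X^{3/2}$ classes with $\det T\le X$;
- each $T\in\mathcal T$ is admissible and is anisotropic modulo 3;
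- each $T\in\mathcal T$ has $a_{\chi_{10}}(T)=c(D)\not\equiv0\pmod3$.

**Proof of Theorem 2 i) for $g=2$.** Here $k\ge10$. There is a Jacobi cusp form of weight $k$ and index 1 which is congruent to $\phi_{10,1}$ modulo 3, namely $\phi_{12,1}$ or a product $E_4^aE_6^b\phi_{10,1}$. Its Maass lift has non-zero coefficients on all of $\mathcal T$. So $R_{\mathcal E}(X)\gg X^{3/2}$ for the set $\mathcal E$ of lifts, and the Proposition applies.

**Proof of Theorem 3.** Let $G\in S_k(\Gamma_2)$ be $\chi_{10}^2\chi_{12}$ if $k=32$. Otherwise let $G$ be the product of $\chi_{10}^3$ with a monomial of weight $k-30$ in the Eisenstein series of weights 4 and 6. Then
$$G(Z)\equiv\chi_{10}(Z)^3\equiv\chi_{10}(3Z)\pmod3.\tag{7}$$

Let $T\in\mathcal T$ and put $T'=T[\mathrm{diag}(1,3)]$. Since $T$ is anisotropic modulo 3, the matrix $T'$ is primitive. Since $3\notin\Sigma$, it is admissible. It has the same determinant as $3T$. By the Maass relations, the linear form
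$$\Lambda_T(F)=a_F(3T)-a_F(T')-3^{k-1}a_F(T)$$
vanishes on the Maass space. On the other hand, (7) gives
$$\Lambda_T(G)\equiv a_{\chi_{10}}(T)\not\equiv0\pmod3 .$$
Hence $\Lambda_T(E)\ne0$ for some non-lift $E$.

Let $\lambda_E(3)$ be the eigenvalue of $E$ under the Hecke operator of similitude 3. As $T$ is anisotropic modulo 3, the formula for the action of this operator [1] reduces to $a_E(3T)=\lambda_E(3)a_E(T)$. It follows that $a_E(T)\ne0$ or $a_E(T')\ne0$.

The map $T\mapsto T'$, defined on representatives of the classes, is at most four-to-one. So for the set $\mathcal E$ of non-lifts
$$R_{\mathcal E}(X)\gg X^{3/2}.\tag{8}$$

Part i) follows from (8) and the Proposition. By (8) there is also a single non-lift $E$ with $\limsup R_{\{E\}}(X)/X^{3/2}>0$. It can be taken real, because its eigenvalues are real and (C) holds. The Proposition for $\{E\}$ gives ii).

For iii), note that Galois conjugate forms have their non-zero coefficients at the same matrices. Under the hypothesis, (8) and the corresponding bound for lifts therefore give $R_{\{E\}}(X)\gg X^{3/2}$ for every single eigenform $E$. A non-zero real $F$ fails to be orthogonal to at least one such $E$, and the Proposition completes the proof.
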